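\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The bit-complexity of Euclid's algorithm]
{Central and Local Gaussian Laws for the Bit-Complexity of Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bit-complexity of the standard Euclid algorithm on random
$n$-bit integers is asymptotically Gaussian, with speed $O(n^{-1/2})$, and
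that its variance is asymptotically one third of that of the extended
algorithm. Lhote and Vall\'ee left both questions open. We also prove a
local limit theorem, which estimates the probability of each single value
of the bit-complexity. The central limit theorem rests on a transfer
operator whose parameter drifts during the execution. The local theorem
rests on an energy estimate for the algorithm run backwards.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework.}
With schoolbook arithmetic, the cost of a division is the product of the
binary lengths of its quotient and its divisor. The sum of these products
over an execution of Euclid's algorithm is its \emph{bit-complexity} $B$.
Limit laws are known for the number of divisions, and more generally for
costs that are sums of a fixed function of the quotients. The
bit-complexity is not of this kind, because the price of a quotient falls
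as the operands shrink. Lhote and Vall\'ee \cite{LV} obtained a Gaussian law
for its analog over finite fields, and for the extended algorithm over the
integers. The standard algorithm over the integers remained open.

Theorem~\ref{thm:clt} settles this case, and Theorem~\ref{thm:llt} describes
the law of $B$ down to individual values. Both come from estimates of the
characteristic function $\theta\mapsto\E[e^{i\theta B}]$, obtained in three
steps.

\emph{Step 1.} View the algorithm, run backwards, as a Markov chain on a
plane cone.

\emph{Step 2.} For $\theta$ close to $0$, build an approximate martingale of
this chain from the eigenfunctions of a weighted transfer operator.

\emph{Step 3.} For all other $\theta\in[-\pi,\pi]$, find closed loops in the
cone around which the cost does not add up to zero, and show that they force
cancellation.

\subsection{The algorithm and its cost.}
Write $\lg$ for the logarithm in base $2$. Put
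$\ell(t):=\lfloor\lg t\rfloor+1$ for every real $t>0$; on integers, this is
the binary length. On an input $(v,u)$ with $0<u<v$, the algorithm sets
$v_0=v$, $v_1=u$, and performs the divisions
\[
v_{i-1}=m_iv_i+v_{i+1},\qquad 0\le v_{i+1}<v_i\qquad(1\le i\le d),
\]
until $v_{d+1}=0$. Its bit-complexity is
\[
B(v,u):=\sum_{i=1}^{d}\ell(m_i)\,\ell(v_i).
\]
Throughout, $\Omega_n$ denotes either of the two sets
\[
\{(v,u)\in\Z^2 : 0<u<v,\ \ell(v)=n\}
\]
and its subset of coprime pairs. All the statements hold for both. The
symbols $\Pb_n$, $\E_n$, $\mathbb V_n$ refer to the uniform probability on
$\Omega_n$. Implied constants are absolute, and $n$ is assumed large.

\subsection{Statement of the results.}
The first theorem is the central limit theorem.

\begin{theorem}\label{thm:clt}
There are constants $\mu>0$ and $\rho>0$ with the following properties.
\begin{itemize}
\item[$(i)$] The mean and the variance of the bit-complexity satisfy
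\[
\E_n[B]=\frac{\mu}{2}\,n^2+O(n),\qquad
\mathbb V_n[B]=\frac{\rho}{3}\,n^3+O(n^{5/2}).
\]
\item[$(ii)$] With $s_n:=(\rho n^3/3)^{1/2}$, one has, uniformly in
$t\in\mathbb R$,
\[
\Pb_n\Big[\frac{B-\mu n^2/2}{s_n}\le t\Big]
=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-\xi^2/2}\,d\xi
+O\Big(\frac1{\sqrt n}\Big).
\]
\end{itemize}
\end{theorem}

Assertion $(ii)$ only sees intervals of length larger than $n$. It leaves
room, for instance, for $B$ to favor some residue classes modulo $n$. The
second theorem excludes any such bias.

\begin{theorem}\label{thm:llt}
\begin{itemize}
\item[$(i)$] Uniformly in $k\in\Z$,
\[
\Pb_n[B=k]=\frac1{s_n\sqrt{2\pi}}
\exp\Big(-\frac{(k-\mu n^2/2)^2}{2s_n^2}\Big)
+O\Big(\frac{\log^3n}{n^2}\Big).
\]
\item[$(ii)$] There is $c>0$ such that, for all integers $k$ and
$1\le q\le c\,(n/\log n)^{3/2}$,
\[
\Pb_n[B\equiv k \bmod q]=1/q+O(n^{-4}).
\]
\end{itemize}
\end{theorem}

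\subsection{The two constants.}
They are read off the weighted transfer operator of the Gauss map,
\begin{equation}\label{eq:H}
\mathbf H_{t,z}[f](y):=\sum_{m\ge1}\frac{e^{z\ell(m)}}{(m+y)^{2t}}\,
f\Big(\frac1{m+y}\Big).
\end{equation}
Let $\lambda(t,z)$ be its dominant eigenvalue near $(1,0)$. Let $\sigma(z)$
be the solution of $\lambda(\sigma(z),z)=1$ with $\sigma(0)=1$, and put
\begin{equation}\label{eq:kappa}
\kappa(z):=2\log2\cdot(\sigma(z)-1).
\end{equation}

\begin{theorem}\label{thm:const}
The constants of Theorem~\ref{thm:clt} are
\[
\mu=\kappa'(0)=\frac{12\log2}{\pi^2}\sum_{k\ge0}\log(1+2^{-k}),
\qquad \rho=\kappa''(0).
\]
\end{theorem}

The bit-complexity of the extended algorithm has mean asymptotic to
$\kappa'(0)n^2$ and variance asymptotic to $\kappa''(0)n^3$ \cite{LV}. The
ratio of the two variances therefore tends to $1/3$, the value conjectured
in \cite{LV}.

\subsection{Outline of the methods.}
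Up to an error $O(n)$, one may replace $B$ by a smoother functional of a
random real number (Lemma~\ref{lem:coupling}). The moment generating
function of this functional, at a point $w$, involves the operator
\eqref{eq:H} with $z=wr$, where $r$ is the number of bits that remain. This
parameter moves slowly, so the dominant eigenfunction can be followed along
the execution after a first order correction. The device is the perturbed
test function of averaging theory \cite{PSV}. It leads to a substitute for
the quasi-powers estimate of Hwang \cite{Hw}.

An error $O(n)$ is too large for the local theorem, and Section~\ref{sec:far}
works with $B$ itself. We attach to each pair $P$ a normalized sum $G(P)$ of
the phases of all the executions that pass through $P$. The quadratic mean
of $G$ can only decrease as the operands shrink. If it barely decreases,
then $G$ is nearly invariant, up to explicit phases, under two kinds of
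moves: undoing a division, and sliding along a line. Four such moves form a
closed loop, and its total phase is $\theta$ times the current binary
length. Hence $G$ must be small.

\subsection{Comparison with the Lhote--Vall\'ee approach.}
The extended algorithm also updates a Bezout coefficient, whose length grows
as that of $v_i$ falls. The two lengths add up to $n+O(1)$. Its cost is thus
close to $n\sum_i\ell(m_i)$, and \cite{LV} deduces its Gaussian law from the
one for additive costs. The standard algorithm has no such compensation. For
it, \cite{LV} studies the first two moments through Dirichlet series and
bounds of Dolgopyat type. We use neither tool, and need the operator
\eqref{eq:H} only near $(t,z)=(1,0)$.

\subsection{Other earlier results.}\

\textbf{\emph{Average bit-complexity.}} The dominant term of $\E_n[B]$ is
due to Akhavi and Vall\'ee \cite{AV,Va00}. Fast variants of the algorithm
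are analyzed on average in \cite{CCD}.

\textbf{\emph{Additive costs.}} Hensley \cite{He} proved central and local
limit theorems for the number of divisions. Baladi and Vall\'ee \cite{BV}
extended them to digit costs of moderate growth, with optimal speed. See
\cite{BH,Va12} for non-lattice costs, \cite{Mo} for a proof by moments, and
\cite{BD} for more general observables. Kim and Lee \cite{KL} have recently
proved a central limit theorem with a fixed denominator. In all these works,
the cost of a step does not depend on the size of its operands.

\textbf{\emph{Loops and local limit theorems.}} The idea of detecting
cancellation on closed loops appears in Dolgopyat's work on compact group
extensions \cite{Do}, and in the hexagons of Dolgopyat and Sarig for
inhomogeneous Markov chains \cite{DS}. Related local theorems hold for
sequences of expanding maps \cite{DH} and for compact homogeneous systems
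\cite{DQ}. These results require an elliptic chain, or observables that are
at least H\"older. Our chain is not elliptic, and our observable is unbounded
and jumps whenever an operand crosses a power of two.

\subsection{Plan of the paper.}
Section~\ref{sec:objects} introduces the Markov chain, the real model and
the transfer operator. Section~\ref{sec:near} treats the frequencies close
to $0$, and Section~\ref{sec:far} the remaining ones. Section~\ref{sec:laws}
derives the three theorems, and Section~\ref{sec:open} lists some questions.
The one theorem we import on transfer operators carries a letter; numbered
statements are proved here.

\section{The main objects}\label{sec:objects}

\subsection{The algorithm run backwards.}
Let $\cC:=\{(a,b)\in\mathbb R^2:0<b<a\}$. For $P=(a,b)$, we write $a(P):=a$.
The inverse branches of a division step are the unimodular maps
\[
g_m(a,b):=(ma+b,\,a),\qquad m\ge1 .
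\]
The division that leads from $g_mP$ to $P$ has quotient $m$ and costs
$\ell(m)\ell(a)$. With $y=b/a$, put
\[
W(P):=\frac1{a(a+b)},\qquad
\omega_m(y):=\frac{W(g_mP)}{W(P)}=\frac{1+y}{(m+y)(m+y+1)}.
\]
The numbers $\omega_m(y)\asymp m^{-2}$ add up to $1$. They define a Markov
chain $P_k=g_{m_k}P_{k-1}$, whose law for $P_0=P$ is denoted by $\Pb_P$. A
given path $P_0,\dots,P_k$ has probability $W(P_k)/W(P_0)$. This is a
homogeneous form of a classical chain of the metric theory of continued
fractions \cite{IK}. We shall use the measure
\begin{equation}\label{eq:nu}
d\nu:=W\,da\,db=\frac{da}a\,\frac{dy}{1+y}.
\end{equation}

\subsection{Continuants.}
Encode a whole path by the continued fraction $x=[m_1,m_2,\dots]\in(0,1)$.
Let $p_k/q_k$ be its convergents, with $(p_{-1},q_{-1})=(1,0)$ and
$(p_0,q_0)=(0,1)$. Then
\begin{equation}\label{eq:ak}
P_k=(a_k,a_{k-1}),\qquad a_k=a_k(P,x):=q_ka+p_kb .
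\end{equation}
Under $\Pb_P$, the number $x$ has density
\begin{equation}\label{eq:density}
\frac{1+y}{(1+xy)^2}\in\Big[\frac12,\,2\Big].
\end{equation}
Indeed, the fundamental interval of $(m_1,\dots,m_k)$ has endpoints
$p_k/q_k$ and $(p_k+p_{k-1})/(q_k+q_{k-1})$, and the integral of
\eqref{eq:density} over it is $W(P_k)/W(P)$. The same formulas hold for
$P=(1,0)$. In that case $x$ is uniform and $a_k=q_k$.

For $k\ge0$, one has $0\le p_k\le q_k$ and
\begin{equation}\label{eq:growth}
|q_kx-p_k|\le 1/q_{k+1},\qquad q_{k+2}\ge2q_k,\qquad a_{k+2}\ge2a_k .
\end{equation}
As $q_i\ge m_iq_{i-1}$, it follows that, for $0\le k\le k'$,
\begin{equation}\label{eq:digits}
\sum_{k<i\le k'}\ell(m_i)\le 3\lg(q_{k'}/q_k)+1 .
\end{equation}

\subsection{A real model for the cost.}
For an irrational $x\in(0,1)$, define
\[
S_n(x):=\sum_{k\ge1}\ell(m_k)\,(n-\lg q_k)_+ .
\]
We regard $S_n$ as a random variable, with $x$ uniform.

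\begin{lemma}\label{lem:coupling}
A uniform input of $\Omega_n$ and a uniform $x$ can be coupled so that
$B-S_n=O(n)$ outside an event of probability $O(n^{-4})$. Under this
coupling, $\E[(B-S_n)^2]=O(n^2)$.
\end{lemma}

\begin{proof}
Let $L_0:=\lfloor\sqrt n\rfloor$. Call a word $(m_1,\dots,m_k)$ \emph{good}
if
\[
q_{k-1}<2^{n-L_0}\le q_k\le2^{n-L_0/2}.
\]
The fundamental intervals of the good words are disjoint. If $x$ lies in
none of them, then $m_k+1>2^{L_0/2}$ for some $k\le2n$. This has probability
$O(n2^{-L_0/2})$.

Fix a good word and put $R:=2^n/q_k\ge2^{L_0/2}$. Consider the inputs for
which $u/v$ is interior to its fundamental interval. Through the unimodular
substitution $(v,u)=(q_ka+q_{k-1}b,\ p_ka+p_{k-1}b)$, they correspond to the
integer points, or to the primitive points, of the convex set
\[
\{(a,b)\in\cC:\ 2^{n-1}\le q_ka+q_{k-1}b<2^n\}\subset[0,R]^2 .
\]
Its area is $\frac38\,4^n/(q_k(q_k+q_{k-1}))\asymp R^2$. The number of these
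points is the area, multiplied by $1$ or by $6/\pi^2$, plus $O(R\log R)$.
The same count applies to $\Omega_n$, with area $\frac38\,4^n$. So the
probability of these inputs is the length of the fundamental interval times
$1+O(2^{-L_0/3})$. We can therefore couple the input and $x$ so that they
begin with the same good word, outside an event of probability
$O(n2^{-L_0/3})$.

For any input, $v=q_iv_i+q_{i-1}v_{i+1}$ lies between $q_iv_i$ and
$2q_iv_i$. By \eqref{eq:digits},
\[
B=\sum_{i\le d}\ell(m_i)(n-\lg q_i)+O(n).
\]
When the coupling succeeds, this sum and $S_n$ have the same first $k$
terms. In each of them, the later terms have weight at most $L_0$, and they
add up to $O(L_0^2)=O(n)$ by \eqref{eq:digits}. The last assertion follows,
since $B$ and $S_n$ are always $O(n^2)$.
\end{proof}

\subsection{The weighted transfer operator.}
We use the following case of the results of Baladi and Vall\'ee \cite{BV}
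on costs of moderate growth.

\begin{known}\label{thm:A}
Near $(t,z)=(1,0)$, the operator $\mathbf H_{t,z}$ acts on $C^1[0,1]$ and
depends analytically on $(t,z)$. It has an algebraically simple, isolated
dominant eigenvalue $\lambda(t,z)$. One has $\lambda(1,0)=1$, with
eigenfunction $\psi(y)=1/(1+y)$ and with Lebesgue measure as eigenform.
Moreover,
\[
\partial_t\lambda(1,0)=-\frac{\pi^2}{6\log2},\qquad
\partial_z\lambda(1,0)=\frac1{\log2}\int_0^1
\frac{\ell(\lfloor1/x\rfloor)}{1+x}\,dx,\qquad \sigma''(0)>0 .
\]
\end{known}

From now on, $\mu:=\kappa'(0)$ and $\rho:=\kappa''(0)>0$. For $y\in[0,1]$,
write $\tau_m:=\lg(m+y)$ and $y^{(m)}:=1/(m+y)$. The operator
\[
\mathbf M_z[f](y):=\sum_{m\ge1}\omega_m(y)\,
e^{z\ell(m)-\kappa(z)\tau_m}f(y^{(m)})
\]
equals $\psi^{-1}\mathbf H_{\sigma(z),z}[\psi f]$. For small $z$, it thus
has the simple isolated eigenvalue $1$. Let $f_z$ and $\chi_z$ be its
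eigenfunction and its eigenform, normalized by $f_z(0)=1$ and
$\chi_z(f_z)=1$. They are analytic in $z$, as is the inverse of
$I-\mathbf M_z$ on $\ker\chi_z$. They are real for real $z$. Also $f_0=1$,
and $\chi_0$ is the Gauss measure.

Since $\kappa$ is real on the real axis and $\kappa''(0)>0$, Taylor's formula
gives
\begin{equation}\label{eq:convex}
\Re\kappa(z)\le\kappa(\Re z)\qquad\text{for small }z .
\end{equation}

\section{Near the zero frequency}\label{sec:near}

This section estimates $\E[e^{wS_n}]$ for complex $w$ of order at most
$1/n$. Put
\[
\Lambda_w(r):=\int_0^r\kappa(ws)\,ds .
\]

\subsection{An eigenfunction with a drifting parameter.}

\begin{lemma}\label{lem:wkb}
There are $z_0>0$ and analytic maps $z\mapsto F_z$ and
$z\mapsto\widetilde F_z$, from a neighborhood of $\{|z|\le z_0\}$ to
$C^1[0,1]$, with the following properties. They are real for real $z$, and
$F_0=1$. For $|w|\le z_0/n$, the function
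\[
U(y,r):=e^{\Lambda_w(r)}\big(F_{wr}(y)+w\widetilde F_{wr}(y)\big)
\]
satisfies, for $0\le y\le1$, $0<r\le n$ and $r^{(m)}:=(r-\tau_m)_+$,
\[
\Big|\sum_{m\ge1}\omega_m(y)\,e^{w\ell(m)r^{(m)}}U(y^{(m)},r^{(m)})
-U(y,r)\Big|
\ll\big(|w|^2+|w|2^{-r/2}\big)\,\big|e^{\Lambda_w(r)}\big| .
\]
\end{lemma}

\begin{proof}
Let $\mathbf A_z$ and $\mathbf N_z$ be obtained from $\mathbf M_z$ by
inserting in its $m$-th term the respective factors
\[
\tau_m\qquad\text{and}\qquad
\zeta_m:=\tfrac12\kappa'(z)\tau_m^2-\ell(m)\tau_m .
\]
These operators act on $C^1[0,1]$ and are analytic in $z$. Since
$\chi_0(\mathbf A_0[1])>0$, the linear differential equation
\[
c'(z)\,\chi_z(\mathbf A_zf_z)
=c(z)\,\chi_z(\mathbf N_zf_z-\mathbf A_z\partial_zf_z),\qquad c(0)=1,
\]
has an analytic solution near $0$. Put $F_z:=c(z)f_z$. Then
$\mathbf N_zF_z-\mathbf A_z\partial_zF_z$ belongs to $\ker\chi_z$, and we
define $\widetilde F_z\in\ker\chi_z$ by
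\begin{equation}\label{eq:corrector}
(I-\mathbf M_z)\widetilde F_z=\mathbf N_zF_z-\mathbf A_z\partial_zF_z .
\end{equation}

Now let $z=wr$, and compare the two quantities
\begin{align*}
D_m&:=e^{-\Lambda_w(r)}\,e^{w\ell(m)r^{(m)}}\,U(y^{(m)},r^{(m)}),\\
D_m^*&:=e^{z\ell(m)-\kappa(z)\tau_m}
\big[F_z+w\big(\widetilde F_z+\zeta_mF_z-\tau_m\partial_zF_z\big)\big]
(y^{(m)}).
\end{align*}
By \eqref{eq:corrector}, one has
$\sum_m\omega_m(y)D_m^*=F_z(y)+w\widetilde F_z(y)$. It remains to bound
$\sum_m\omega_m(y)|D_m-D^*_m|$. Write $\tau=\tau_m$, and note that
$\ell(m)\le1+\tau$. All the exponents below are $O(z_0(1+\tau))$. For small
$z_0$, their exponentials are therefore $O(m^{1/4})$.

If $\tau\le r$, then $|w|\tau\le z_0$, and Taylor's formula gives
\begin{align*}
w\ell(m)(r-\tau)+\Lambda_w(r-\tau)-\Lambda_w(r)
&=z\ell(m)-\kappa(z)\tau+w\zeta_m+O(|w|^2\tau^3),\\
F_{z-w\tau}+w\widetilde F_{z-w\tau}
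&=F_z+w(\widetilde F_z-\tau\partial_zF_z)+O(|w|^2(1+\tau)^2).
\end{align*}
Hence $D_m-D_m^*\ll|w|^2(1+\tau)^4m^{1/4}$. These terms contribute
$O(|w|^2)$.

If $\tau>r$, then $r^{(m)}=0$ and $|z|\le|w|\tau$. Both $D_m$ and $D_m^*$
equal $1+O(|w|(1+\tau)^2m^{1/4})$. Since $m>2^r-1$, these terms contribute
$O(|w|2^{-r/2})$.
\end{proof}

\subsection{A quasi-powers estimate.}

\begin{proposition}\label{prop:qp}
If $z_0$ is small enough, then, for complex $w$ with $|w|\le z_0/n$,
\[
\E[e^{wS_n}]=e^{\Lambda_w(n)}F_{wn}(0)
+O\big(|w|\,e^{\Lambda_{\Re w}(n)}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $|F_z+w\widetilde F_z-1|\le1/2$ and that
\eqref{eq:convex} holds for $|z|\le z_0$. Run the chain from $(1,0)$, and
let $(\cF_k)$ be its filtration. Put $y_k:=q_{k-1}/q_k$ and
$r_k:=(n-\lg q_k)_+$. Let $K\le2n$ be the first index with $r_K=0$. Define
\[
X_k(w):=\exp\Big(w\sum_{i\le k}\ell(m_i)r_i\Big)\,U(y_k,r_k)\quad(k\le K),
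\]
and $X_k:=X_K$ for $k>K$. Then $X_K(w)=e^{wS_n}(1+O(|w|))$. By
Lemma~\ref{lem:wkb},
\[
\big|\E[X_{k+1}\mid\cF_k]-X_k\big|\le\varepsilon_k|X_k|,\qquad
\varepsilon_k:=C\big(|w|^2+|w|2^{-r_k/2}\big)\mathbf 1_{k<K},
\]
for some constant $C$. By \eqref{eq:growth}, $r_k$ decreases by at least $1$
every two steps until it vanishes. So $\sum_k\varepsilon_k\ll|w|$ on every
path.

Suppose first that $w$ is real, so that $X_k>0$. Then
$X_k\prod_{i<k}(1-\varepsilon_i)^{-1}$ is a submartingale and
$X_k\prod_{i<k}(1+\varepsilon_i)^{-1}$ is a supermartingale. Hence
\begin{equation}\label{eq:real}
\E[X_K(w)\mid\cF_k]\asymp X_k(w)\qquad(w\text{ real}).
\end{equation}
For complex $w$, \eqref{eq:convex} gives $|X_k(w)|\ll X_k(\Re w)$. As
$\varepsilon_k$ is $\cF_k$-measurable, \eqref{eq:real} yields
\[
|\E[X_K(w)]-X_0(w)|\le\E\sum_k\varepsilon_k|X_k(w)|
\ll\E\Big[X_K(\Re w)\sum_k\varepsilon_k\Big]
\ll|w|\,e^{\Lambda_{\Re w}(n)}.
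\]
Replacing $X_K(w)$ by $e^{wS_n}$, and $X_0(w)=U(0,n)$ by
$e^{\Lambda_w(n)}F_{wn}(0)$, causes errors of the same order.
\end{proof}

\section{Far from the zero frequency}\label{sec:far}

This section is independent of the previous one. Its aim is the following
bound.

\begin{theorem}\label{thm:far}
There is a constant $A$ such that $\E_n[e^{i\theta B}]=O(n^{-4})$, uniformly
for $A\,(\log n/n)^{3/2}\le|\theta|\le\pi$.
\end{theorem}

We fix $\theta\in(0,\pi]$, which suffices by conjugation, and we put
$L:=\lceil10\lg n\rceil$.

\subsection{The sum over executions, and its energy.}
The cost of the divisions that lead from $P_k$ down to $P$ is
\[
C_k=C_k(P,x):=\sum_{i=1}^k\ell(m_i)\,\ell(a_{i-1}).
\]
For $P\in\cC$ with $a(P)\ge1$, define
\begin{equation}\label{eq:G}
G(P):=\frac1{4^nW(P)}\sum_{k\ge0}\
\sum_{\substack{m_1,\dots,m_k\\ \ell(a_k)=n}}e^{i\theta C_k}
=\E_P\sum_{k\ge0}\mathbf 1_{\ell(a_k)=n}\,\frac{e^{i\theta C_k}}{4^nW(P_k)}.
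\end{equation}
By \eqref{eq:growth}, a path has at most two indices with $\ell(a_k)=n$.
For them, $4^nW(P_k)\ge1/2$. Hence $|G|\le4$.

For an integer $j$ with $0\le j\le n-1$, define a section, a hitting time
and an energy by
\begin{gather*}
\cS_j:=\{(a,b):0<b<2^j\le a\},\qquad T_j:=\min\{k\ge0:a_k\ge2^j\},\\
\Psi_j:=\int_{\cS_j}|G|^2\,d\nu .
\end{gather*}
Since $W\le a^{-2}$, one has
\begin{equation}\label{eq:tail}
\nu\big(\cS_j\cap\{a\ge2^{j+e}\}\big)\le2^{-e}\qquad(e\ge0).
\end{equation}
In particular, $\Psi_j\le16$.

\begin{lemma}\label{lem:energy}
Let $0\le i\le j\le n-1$. Let $T\le T_j$ be a stopping time, which may
depend measurably on the starting point. Then
\[
\int_{\cS_i}\E_P\big|e^{i\theta C_T}G(P_T)-G(P)\big|^2\,d\nu(P)
\le\Psi_j-\Psi_i .
\]
In particular, $j\mapsto\Psi_j$ is nondecreasing.
\end{lemma}

\begin{proof}
For $a(P)<2^{n-1}$, the term $k=0$ of \eqref{eq:G} vanishes. By the Markov
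property, $e^{i\theta C_k}G(P_k)$ is thus a bounded martingale up to time
$T_j$. So the integrand is at most $\E_P|G(P_{T_j})|^2-|G(P)|^2$.

Euclid's algorithm, started at a point of $\cS_j$ with irrational slope,
visits $\cS_i$ exactly once. Up to null sets, the map that sends a point
$P\in\cS_i$ and a path stopped at $T_j$ to $P_{T_j}$ is therefore a bijection
onto $\cS_j$. It is piecewise unimodular, and the probability of the path
times $W(P)$ equals $W(P_{T_j})$. Hence
$\int_{\cS_i}\E_P|G(P_{T_j})|^2d\nu=\Psi_j$.
\end{proof}

\subsection{Regularity on average.}
The jumps of $G$ are due to operands that are close to a power of two. For
$0<\delta\le1/4$, put
\[
\beta(Q,\delta):=\Pb_Q\big[\exists\,k\ge0:\ a_k\le2^{n+1}\ \text{and}\
\operatorname{dist}(\lg a_k,\Z)\le\delta\big].
\]

\begin{lemma}\label{lem:reg}
Let $Q,Q'\in\cC$ have first coordinates at least $1$.
\begin{itemize}
\item[$(a)$] If $\|Q'-Q\|_\infty\le\delta\,a(Q)/4$, then
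$|G(Q')-G(Q)|\ll\delta+\beta(Q,\delta)$.
\item[$(b)$] One has $\int_1^2\beta(tQ,\delta)\,dt\ll n\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Write both expectations in \eqref{eq:G} as integrals in $x$. The two
densities \eqref{eq:density} differ by $O(\delta)$. By \eqref{eq:ak}, one has
$|a_k(Q',x)/a_k(Q,x)-1|\le\delta/2$ for all $k\ge0$. The two values of
$\lg a_k$ thus differ by at most $\delta$, and the two values of $W(P_k)$
have ratio $1+O(\delta)$. Outside the event that defines $\beta(Q,\delta)$,
the lengths $\ell(a_k)$ agree as long as $a_k(Q,x)\le2^{n+1}$. The two sums
over $k$ then have the same nonzero indices and the same phases. On that
event, both sums are bounded by $4$.

$(b)$ The law of $x$ under $\Pb_{tQ}$ does not depend on $t$, and
$a_k(tQ,x)=t\,a_k(Q,x)$. By \eqref{eq:growth}, only indices $k\le2n+3$
matter. For fixed $x$, each of them excludes a set of $t$ of measure
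$O(\delta)$.
\end{proof}

This allows us to pass from the integer inputs to the energy.

\begin{lemma}\label{lem:lattice}
With $j=\lceil n/2\rceil$, one has
$|\E_n[e^{i\theta B}]|\ll\Psi_j^{1/2}+n^22^{-j}$.
\end{lemma}

\begin{proof}
The inputs whose gcd is at least $2^j$ have probability $O(2^{-j})$. Any
other input visits $\cS_j$ exactly once, at an integer point $P$ with the
same gcd. It is then equal to $P_k$ for a unique word, and its
bit-complexity is $B(P)+C_k$. Grouping the inputs according to $P$, and
using \eqref{eq:G} and $|\Omega_n|\asymp4^n$, we find
\[
|\E_n[e^{i\theta B}]|\ll2^{-j}+\sum_{P\in\cS_j\cap\Z^2}|G(P)|\,W(P).
\]
The squares $P+[0,1)^2$ are disjoint and lie in $\cS_j$. Let
$\delta:=2^{2-j}$. For $Q$ in the square of $P$, one has $W(P)\ll W(Q)$, and
Lemma~\ref{lem:reg}$(a)$ gives $|G(P)|\ll|G(Q)|+\delta+\beta(Q,\delta)$.
The sum is thus
\[
\ll\int_{\cS_j}\big(|G(Q)|+\delta+\beta(Q,\delta)\big)\,d\nu(Q).
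\]
The function $\beta$ vanishes for $a(Q)>2^{n+1}$. By \eqref{eq:nu} and
Lemma~\ref{lem:reg}$(b)$, its integral over each dyadic range of $a(Q)$ is
$O(n\delta)$. We conclude with the Cauchy--Schwarz inequality and
\eqref{eq:tail}.
\end{proof}

\subsection{A family of closed loops.}
Fix a closed interval $I\subset(1,2)$ of positive length that does not meet
the set $\mathcal E:=\{2^e/q: e\in\Z,\ 1\le q\le100\}$. Then fix $M=2^h$ so
large that
\begin{equation}\label{eq:M}
M\ge16,\qquad M|I|\ge2,\qquad \operatorname{dist}(I,\mathcal E)>8/M .
\end{equation}
These choices are made once and for all. Consider the boxes
\[
\cK_j:=2^jI\times(0,2^j)\subset\cS_j .
\]
With $P=(a,b)\in\cK_j$ and
$(x_0,x_1)\in\mathcal X:=(0,\frac14)\times(\frac34,1)$, associate the number
$\gamma:=a/(x_1-x_0)\in(a,2a)$ and the three points
\[
Q^0:=g_{M-1}P,\qquad Q^1:=g_MP,\qquad
R:=Q^0+\gamma(-x_0,1)=Q^1+\gamma(-x_1,1).
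\]
The two expressions of $R$ agree because $Q^1-Q^0=(a,0)$. The loop is
$P,Q^0,R,Q^1,P$. Its two divisions have different costs, since
$\ell(M-1)=h$ and $\ell(M)=h+1$. The points $Q^0,Q^1,R$ lie in the rectangle
\[
\cR_j:=[2^{j+3},2^{j+h+2}]\times(0,2^{j+3})\subset\cS_{j+3}.
\]
On $\cK_j$ and on $\cR_j$, one has $W\asymp4^{-j}$.

For $\epsilon\in\{0,1\}$, the two paths coded by $x_\epsilon$ that start from
$Q^\epsilon$ and from $R$ approach each other. Indeed, by \eqref{eq:ak} and
\eqref{eq:growth},
\begin{equation}\label{eq:merge}
|a_k(R,x_\epsilon)-a_k(Q^\epsilon,x_\epsilon)|
=\gamma\,|p_k-q_kx_\epsilon|\le2a/q_{k+1}\qquad(k\ge0).
\end{equation}
Call $(x_0,x_1)$ \emph{admissible} for $P$ if
\[
\ell(a_k(R,x_\epsilon))=\ell(a_k(Q^\epsilon,x_\epsilon))
\qquad\text{for all }k\ge0\text{ and }\epsilon\in\{0,1\}.
\]

\begin{lemma}\label{lem:adm}
For every $P\in\cK_j$, the admissible pairs fill at least half of
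$\mathcal X$.
\end{lemma}

\begin{proof}
Dividing $P$ by $2^j$ lowers all the lengths by $j$. So we may take $j=0$
and $a\in I$. Write $Q^\epsilon=(a',a)$, where $|a'-Ma|\le a$. Suppose that
the two lengths differ at the index $k$, and put $(p,q)=(p_k,q_k)$. Some
power of two, which we write $M2^e$, lies between the two values of $a_k$.
By \eqref{eq:merge},
\begin{equation}\label{eq:strip}
|qa'+pa-M2^e|\le4/q .
\end{equation}
Since $|qa'+pa-Mqa|\le4q$, this implies $|a-2^e/q|\le8/M$. By \eqref{eq:M},
we must have $q>100$ and $2^e/q\in[\frac12,\frac52]$.

For each such $q$, there are at most three values of $e$. For each of them,
\eqref{eq:strip} allows at most one integer $p$. The numbers $x$ that admit
$p/q$ as a convergent form a set of measure at most $2/q^2$. So it suffices
to exclude, for each $\epsilon$, a set of values of $x_\epsilon$ that depends
only on $P$ and has measure at most $\sum_{q>100}6/q^2<1/16$. This removes
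less than a quarter of each side of $\mathcal X$.
\end{proof}

\begin{proposition}\label{prop:loop}
Put $J:=L+h+3$. For $0\le j\le n-1-J$,
\[
\sin^2\Big(\frac{\theta(j+1)}2\Big)\int_{\cK_j}|G|^2\,d\nu
\ \ll\ \Psi_{j+J}-\Psi_j+n4^{-L}.
\]
\end{proposition}

\begin{proof}
For two functions of $(P,x_0,x_1)$, write $\varphi\approx\varphi'$ if the
integral of $|\varphi-\varphi'|^2\,d\nu\,dx_0\,dx_1$ over the admissible
triples is $O(\Psi_{j+J}-\Psi_j+n4^{-L})$.

\smallskip
\emph{The two divisions.} On $\cK_j$, one has $\ell(a)=j+1$ and
$T_{j+1}\ge1$. Apply Lemma~\ref{lem:energy} with $T=1$ on $\cK_j$ and $T=0$
elsewhere. Since $\omega_{M-1}$ and $\omega_M$ are bounded below,
\begin{equation}\label{eq:div}
G(Q^\epsilon)\approx e^{-i\theta(h+\epsilon)(j+1)}\,G(P)\qquad(\epsilon=0,1).
\end{equation}

\emph{The two slides.} Let $T=T(x)$ be the first $k$ with $q_k\ge2^L$. For
$Q\in\cR_j$, write $Q_T$ for the point at time $T$ of the path from $Q$
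coded by $x$, and put
\[
Y(Q,x):=e^{i\theta C_T(Q,x)}\,G(Q_T).
\]
For $k<T$, one has $a_k(Q,x)\le2q_k\,a(Q)<2^{j+J}$. Thus $T\le T_{j+J}$.
Lemma~\ref{lem:energy} on $\cS_{j+3}$, together with \eqref{eq:density},
gives
\[
\int_{\cR_j}\int_0^1|Y(Q,x)-G(Q)|^2\,dx\,d\nu(Q)\ll\Psi_{j+J}-\Psi_j .
\]
For fixed $(x_0,x_1)$, the maps $P\mapsto Q^\epsilon$ and $P\mapsto R$ are
linear. Their Jacobians are $1$ and $1+1/(x_1-x_0)\in(2,3)$. A change of
variables therefore yields
\begin{equation}\label{eq:slide1}
G(Q^\epsilon)\approx Y(Q^\epsilon,x_\epsilon),\qquad
G(R)\approx Y(R,x_\epsilon).
\end{equation}

For an admissible triple, $C_T(Q^\epsilon,x_\epsilon)=C_T(R,x_\epsilon)$.
Moreover, \eqref{eq:merge} for $k=T-1$ and $k=T$ gives
$\|R_T-Q^\epsilon_T\|_\infty\le2a/q_T$, whereas
$a(Q_T^\epsilon)\ge15\,a\,q_T$. So Lemma~\ref{lem:reg}$(a)$ applies with
$\delta=4^{-L}$. As $G$ is bounded, it shows that
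\[
|Y(Q^\epsilon,x_\epsilon)-Y(R,x_\epsilon)|^2
\ll\delta+\beta(Q^\epsilon_T,\delta).
\]
The time $T$ depends on $x_\epsilon$ alone. For fixed $x_\epsilon$, the point
$Q^\epsilon_T$ is thus a linear function of $P$. Integrating first along the
rays through the origin, with \eqref{eq:nu} and Lemma~\ref{lem:reg}$(b)$, we
obtain
\begin{equation}\label{eq:slide2}
Y(Q^\epsilon,x_\epsilon)\approx Y(R,x_\epsilon).
\end{equation}

\emph{Closing the loop.} Relations \eqref{eq:slide1} and \eqref{eq:slide2}
give $G(Q^0)\approx G(R)\approx G(Q^1)$. With \eqref{eq:div}, this becomes
\[
(e^{i\theta(j+1)}-1)\,G(P)\approx0 .
\]
The left side does not depend on $(x_0,x_1)$, and Lemma~\ref{lem:adm} ends
the proof.
\end{proof}

\subsection{Loss of energy.}
We now extend the estimate from the boxes to a whole section. Put
\[
\eta_i:=\min_{i\le e<i+L}\ \ \max_{j\in\{e+h,\,e+h+1\}}
\sin^2\Big(\frac{\theta(j+1)}2\Big).
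\]

\begin{proposition}\label{prop:contract}
There is $c>0$ such that, for $0\le i\le n-1-3L$,
\[
\Big(1+\frac{c\,\eta_i}L\Big)\Psi_i\le\Psi_{i+3L}+O(n2^{-L}).
\]
\end{proposition}

\begin{proof}
For $i\le e<i+L$, let $j(e)$ attain the maximum in the definition of
$\eta_i$. Consider $P=(a,b)\in\cS_i$ with $2^e\le a<2^{e+1}$. By
\eqref{eq:M}, the interval $2^{j(e)}I$ is longer than $a$. So there is a
digit $m(P)\le4M$ with $g_{m(P)}P\in\cK_{j(e)}$; we take the least one.

The map $P\mapsto g_{m(P)}P$ is injective and piecewise unimodular. It
multiplies $W$ by $\omega_{m(P)}\asymp1$. Apply Lemma~\ref{lem:energy}
between $i$ and $i+L$, with $T=1$ if $a<2^{i+L}$ and $T=0$ otherwise. Bound
the part $a\ge2^{i+L}$ of $\cS_i$ by \eqref{eq:tail}. This gives
\[
\Psi_i\ll\sum_{e=i}^{i+L-1}\int_{\cK_{j(e)}}|G|^2\,d\nu
+(\Psi_{i+L}-\Psi_i)+2^{-L}.
\]
For large $n$, one has $i\le j(e)$ and $j(e)+J\le i+3L$. Multiplying by
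$\eta_i\le1$ and using Proposition~\ref{prop:loop}, we get
$\eta_i\Psi_i\ll L(\Psi_{i+3L}-\Psi_i)+Ln2^{-L}$, as required.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:far}.}
We first check that a fixed positive proportion of the integers
$i\in[n/2,3n/4]$ satisfy
\begin{equation}\label{eq:eta}
\eta_i\gg\min(\theta n,1/L)^2 .
\end{equation}
Let $c_0>0$ be a small constant, and suppose first that $\theta\le c_0/L$.
The points $\theta i/2$ have spacing $\theta/2$ and span an interval of
length about $\theta n/8$. At least half of them lie at distance
$\gg\min(1,\theta n)$ from $\pi\Z$. The arguments of the sines in $\eta_i$
differ from $\theta i/2$ by at most $\theta L$. This is less than half of
that distance when $c_0$ is small and $n$ is large, so \eqref{eq:eta} holds
for these $i$. Suppose next that $\theta>c_0/L$. Among two numbers that
differ by $\theta/2\le\pi/2$, one lies at distance at least $\theta/4$ from
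$\pi\Z$. Hence $\eta_i\gg\theta^2\gg L^{-2}$ for every $i$.

Some residue class modulo $3L$ contains $\gg n/L$ of the integers that
satisfy \eqref{eq:eta}. Apply Proposition~\ref{prop:contract} to each of
them, and use the monotonicity of $\Psi$ in between. Since $\Psi\le16$ and
$2^{-L}\le n^{-10}$, there is $c_1>0$ such that
\[
\Psi_{\lceil n/2\rceil}\ll
\exp\Big(-c_1\min\Big(\frac{\theta^2n^3}{L^2},\,\frac n{L^4}\Big)\Big)
+n^{-8}.
\]
For $\theta^2n^3\ge A^2\log^3n$ and $A$ large enough, this is $O(n^{-8})$.
Lemma~\ref{lem:lattice} completes the proof. \qed

\section{Fourier inversion and the limit laws}\label{sec:laws}

Let $S_n^*:=(S_n-\mu n^2/2)/s_n$. For $|w|\le z_0/n$, Taylor's formula gives
\begin{equation}\label{eq:Lambda}
\Lambda_w(n)=\frac{\mu n^2}2\,w+\frac{s_n^2}2\,w^2+O(n^4|w|^3),\qquad
F_{wn}(0)=1+O(n|w|).
\end{equation}

\subsection{Mean and variance.}
Take $w=\xi/s_n$, with $\xi$ complex and $|\xi|\le1$.
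Proposition~\ref{prop:qp} and \eqref{eq:Lambda} give
$\E[e^{\xi S_n^*}]=e^{\xi^2/2}+O(n^{-1/2})$. By Cauchy's inequalities,
\[
\E[S_n^*]=O(n^{-1/2}),\qquad \E[(S_n^*)^2]=1+O(n^{-1/2}).
\]
By Lemma~\ref{lem:coupling}, the variable $(B-\mu n^2/2)/s_n$ differs from
$S_n^*$ by $O(n^{-1/2})$ in $L^2$. This proves Theorem~\ref{thm:clt}$(i)$.

\subsection{The central limit theorem.}
Take $w=i\xi/s_n$, with $\xi$ real and $|\xi|\le c_2\sqrt n$. The cubic term
in \eqref{eq:Lambda} is $O(|\xi|^3n^{-1/2})$, and it is at most $\xi^2/4$ in
modulus if $c_2$ is small. Proposition~\ref{prop:qp} then gives
\begin{equation}\label{eq:cf}
\big|\E[e^{i\xi S_n^*}]-e^{-\xi^2/2}\big|
\ll n^{-1/2}(|\xi|+|\xi|^3)\,e^{-\xi^2/4}+n^{-3/2}|\xi| .
\end{equation}
The integral of the right side against $d\xi/|\xi|$ over this range is
$O(n^{-1/2})$. By Esseen's smoothing inequality, the distribution function
of $S_n^*$ is within $O(n^{-1/2})$ of the Gaussian one. The latter is
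Lipschitz, so Lemma~\ref{lem:coupling} transfers the estimate to $B$. This
proves Theorem~\ref{thm:clt}$(ii)$.

\subsection{The local limit theorem.}
Put $\theta_0:=A(\log n/n)^{3/2}$. By Lemma~\ref{lem:coupling}, one has
$|\E_n[e^{i\theta B}]-\E[e^{i\theta S_n}]|\ll n|\theta|$. For
$\xi=s_n\theta$, the right side of \eqref{eq:cf} is also $O(n|\theta|)$.
Hence
\[
\E_n[e^{i\theta B}]
=\exp\Big(\frac{i\theta\mu n^2}2-\frac{s_n^2\theta^2}2\Big)+O(n|\theta|)
\qquad(|\theta|\le\theta_0).
\]
Insert this in the inversion formula
\[
\Pb_n[B=k]=\frac1{2\pi}\int_{-\pi}^{\pi}
e^{-ik\theta}\,\E_n[e^{i\theta B}]\,d\theta .
\]
The error term contributes $O(n\theta_0^2)=O(n^{-2}\log^3n)$. The range
$|\theta|\ge\theta_0$ contributes $O(n^{-4})$, by Theorem~\ref{thm:far}.
Since $s_n^2\theta_0^2\asymp\log^3n$, extending the Gaussian integral to the
whole line costs $O(n^{-4})$ as well. This proves
Theorem~\ref{thm:llt}$(i)$.

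For assertion $(ii)$, expand the indicator of the residue class in additive
characters modulo $q$. If $q\le2\pi/\theta_0$, then Theorem~\ref{thm:far}
applies to every nontrivial character.

\subsection{The constants.}
The proofs above hold with $\mu=\kappa'(0)$ and $\rho=\kappa''(0)$. The Gauss
measure of $\{x:\lfloor1/x\rfloor\ge2^k\}$ is $\lg(1+2^{-k})$. By
Theorem~\ref{thm:A},
\[
\sigma'(0)=-\frac{\partial_z\lambda(1,0)}{\partial_t\lambda(1,0)}
=\frac6{\pi^2}\sum_{k\ge0}\log(1+2^{-k}).
\]
With \eqref{eq:kappa}, this gives Theorem~\ref{thm:const}.

\section{An extension and some open problems}\label{sec:open}

\subsection{Other digit costs.}
The proof of Theorem~\ref{thm:clt} uses the digit cost $\ell(m)$ only through
the bound $\ell(m)\ll1+\log m$ and through Theorem~\ref{thm:A}. The latter
is proved in \cite{BV} for any nonzero cost $c\ge0$ with this growth. So
Theorem~\ref{thm:clt} also holds for $\sum_ic(m_i)\ell(v_i)$, with the
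constants of the operator weighted by $c$. The case $c=1$ gives a Gaussian
law for the total number of bits in the sequence of remainders.

\subsection{The local error term.}
We do not know whether the factor $\log^3n$ in Theorem~\ref{thm:llt}$(i)$
can be removed. It comes from the blocks of $L\asymp\log n$ levels in
Proposition~\ref{prop:contract}.

\subsection{A fixed first operand.}
Section~\ref{sec:far} slides pairs in two independent directions, and so it
needs both operands to vary. The decorrelation estimate of Kim and Lee
\cite{KL} suggests that the central limit theorem for $B$ persists when $v$
is fixed. A local theorem in that setting seems to require a different idea.

\end{document}
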